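\documentclass[12pt,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\z}{\bm{\mathrm{z}}}
\newcommand{\one}{\bm{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\mathrm{div}\,}

\begin{document}

\title{Analyticity and growth rates for density patches in infinite Prandtl number convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study density patches in the transport-Stokes system on $\R^2$. The system is shown to be globally well-posed for densities in the Lorentz space $L^{2,1}$, with no condition on the support. Every H\"older, Gevrey or analytic regularity of an interface persists for all time, and does so locally, however rough the density is elsewhere. For a patch of area $\pi$, we prove that the $k$-th arc length derivative of the boundary is $O(\exp(3\sqrt2\,(k-1)t/8))$ for each $k\ge2$. This exponent is optimal up to the factor $\sqrt2$: in every analytic neighborhood of the unit disc, the worst-case growth has exponent at least $3(k-1)/8$.
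\end{abstract}

\section{Introduction}

A hot plume rising through a very viscous medium, such as the mantle, keeps a sharp edge, because heat diffuses much more slowly than momentum. When thermal diffusion and inertia are both discarded, the Boussinesq equations reduce to the transport-Stokes system
\begin{equation}\label{eq:Bs}\tag{$B_*$}
\left\{\begin{aligned}
\partial_t\theta+u\cdot\nabla\theta&=0,\\
-\Delta u+\nabla\Pi&=\theta e_2,\\
\div u&=0,
\end{aligned}\right.
\end{equation}
where $e_2=(0,1)$. We pose it on $\R^2$. A plume is modeled by a patch $\theta(t)=\one_{P(t)}$, and one asks how regular $\partial P(t)$ remains and how fast its regularity can deteriorate. The first question goes back to the theory of vortex patches \cite{Chemin,BC}.

For \eqref{eq:Bs} in bounded domains, the persistence of $C^{1+\mu}$ interfaces is due to \cite{AMY}. On $\R^2$, Grayer \cite{Grayer} proved global well-posedness for bounded, compactly supported densities. He showed that $C^{k+\mu}$ patch boundaries persist for $k\le2$ and $0<\mu<1$, with exponential bounds. He also asked whether compact support is needed, as it is not in $\R^3$ \cite{HS,MS}. Lazar, Xue and Yang \cite{LXY} reached all $k\ge1$ on the torus by striated estimates; see \cite{GGS2} for $\mathbb T\times\R$. Miao and Yang \cite{MY} treated $C^{1+\mu}$, $W^{2,\infty}$ and $C^{2+\mu}$ patches in $\R^3$, and sketched an extension to $C^{k+\mu}$ and $W^{k,\infty}$. These results concern finitely many derivatives of the whole boundary.

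Less is known about growth. The simulation in \cite{Grayer} shows corner-like structures forming. On $\mathbb T\times\R$, with the heavy fluid on top, \cite{GGS1} constructs small solutions that grow exponentially over long time intervals. In the same setting, \cite{GGHSY} proves that length plus curvature grows algebraically along a sequence of times for symmetric interfaces. Algebraic growth for the Boussinesq system is proved in \cite{Park}. The last two arguments rest on a monotone potential energy. For one patch in $\R^2$ the corresponding dissipation $\int|\nabla u|^2$ is infinite.

We first remove the support condition. We then prove that regularity persists in every class up to the analytic one, and that this is a local property of the interface. Finally, we bound the worst-case growth exponent of every derivative of $\partial P(t)$ from above and from below. The two bounds differ by a factor $\sqrt2$.

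Two questions stay open. We do not determine the exact exponent. Also, the patch that realizes our lower bound depends on the length of the time interval, so we do not decide whether a single bounded patch in $\R^2$ can have unbounded curvature as $t\to\infty$.

Section \ref{sec:main} states the results. The two lemmas on the velocity are proved in Section \ref{sec:key}, and well-posedness in Section \ref{sec:well}. Section \ref{sec:reg} treats persistence of regularity, Section \ref{sec:up} the upper bounds, and Section \ref{sec:low} the lower bound.

\section{Main Results}\label{sec:main}

With $\nabla^\perp=(-\partial_2,\partial_1)$, the kernels giving the streamfunction and the velocity are
\[
K(z)=-\frac{z_1}{4\pi}\Big(\log|z|-\frac12\Big),\qquad
G(z)=\nabla^\perp K(z)=\frac1{4\pi}\Big(\frac{z_2\,z}{|z|^2}-\Big(\log|z|+\frac12\Big)e_2\Big).
\]
Let $\theta^*$ be the decreasing rearrangement of $|\theta|$. The Lorentz space $L^{2,1}$ has the norm $\|\theta\|_*=\int_0^\infty\theta^*(s)s^{-1/2}\,ds$. It contains $L^p\cap L^{p'}$ for $1\le p<2$, and $\|\one_P\|_*=2|P|^{1/2}$. The Hardy--Littlewood rearrangement inequality gives
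\begin{equation}\label{eq:HL}
\int_{\R^2}\frac{|\theta(y)|}{|x-y|}\,dy\le\sqrt\pi\,\|\theta\|_*\qquad\text{for all }x.
\end{equation}
Since $G$ grows logarithmically, $G*\theta$ may diverge. We therefore take
\begin{equation}\label{eq:u}
u(x)=\int_{\R^2}\big[G(x-y)-G(-y)\big]\theta(y)\,dy.
\end{equation}
When $G*\theta$ converges, it differs from \eqref{eq:u} by a constant vector. Adding a function of time to $u$ only translates the solution, so \eqref{eq:u} is a choice of frame.

Our first lemma says that \eqref{eq:u} tolerates complex deformations of the plane. Let $E$ be the Banach space of $C^1$ maps $\xi:\R^2\to\C^2$ with $\xi(0)=0$ and $\|\xi\|_E=\|\nabla\xi\|_{L^\infty}<\infty$. Replacing $|z|^2$ by $z_1^2+z_2^2$ extends $G$ holomorphically to the cone $|\mathrm{Im}\,z|<\frac12|\mathrm{Re}\,z|$, where $|\nabla G(z)|\le C/|z|$. Set
\[
U(\xi,\varrho)(x)=\int_{\R^2}\big[G(x-y+\xi(x)-\xi(y))-G(-y-\xi(y))\big]\varrho(y)\,dy .
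\]

\begin{lemma}\label{lem:hol}
For $\|\xi\|_E<1/4$ and complex $\varrho\in L^{2,1}$, the map $U(\xi,\varrho)$ belongs to $E$. It is linear in $\varrho$ and holomorphic in $\xi$, and
\[
\|U(\xi,\varrho)\|_E\le C\|\varrho\|_*,\qquad
\|U(\xi,\varrho)-U(0,\varrho)\|_E\le C\|\xi\|_E\|\varrho\|_* .
\]
\end{lemma}

The second lemma gives the constant that governs all our rates. Put
\begin{equation}\label{eq:Lam}
\Lambda(\theta)=\frac{\|\theta^+\|_*+\|\theta^-\|_*}{8\sqrt{2\pi}},\qquad\text{so that}\qquad\Lambda(\one_P)=\sqrt{\frac{|P|}{32\pi}}.
\end{equation}

\begin{lemma}\label{lem:strain}
For real $\theta\in L^{2,1}$, the field \eqref{eq:u} is $C^1$ and divergence-free, and $|e\cdot\nabla u(x)\,e|\le\Lambda(\theta)$ for all $x$ and all unit vectors $e$.
\end{lemma}

A weak solution is a function $\theta\in L^\infty_{\rm loc}([0,\infty);L^{2,1})$ that satisfies $\partial_t\theta+\div(u\theta)=0$ and $\theta(0)=\theta_0$ in distributions, with $u$ given by \eqref{eq:u}. Throughout, $M=\|\theta_0\|_*>0$ and $\Lambda=\Lambda(\theta_0)$.

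\begin{theorem}\label{thm:well}
For every $\theta_0\in L^{2,1}$, and in particular for every $\theta_0\in L^1\cap L^\infty$, system \eqref{eq:Bs} has a unique global weak solution. It is $\theta(t)=\theta_0\circ X(\cdot,t)^{-1}$, where the flow $X$ consists of area-preserving $C^1$ diffeomorphisms with
\begin{equation}\label{eq:bilip}
e^{-\Lambda t}|a-b|\le|X(a,t)-X(b,t)|\le e^{\Lambda t}|a-b|.
\end{equation}
\end{theorem}

Call an embedded $C^1$ arc $\Gamma_0$ an \emph{interface} of $\theta_0$ if, near each of its points, $\theta_0$ is constant on either side of it. We consider the following regularity classes:
\begin{itemize}
\item $C^{k+\mu}$ with $k\ge1$ and $0\le\mu\le1$, where $\mu=1$ means that the $k$-th derivative is Lipschitz;
\item $C^\infty$;
\item the Gevrey classes $G^q$ with $q\ge1$, defined by local bounds $|h^{(j)}|\le B^{j+1}(j!)^q$. The class $G^1$ is the analytic class.
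\end{itemize}

\begin{theorem}\label{thm:reg}
Let $\Gamma_0$ be an interface of $\theta_0\in L^{2,1}$, let $x_0\in\Gamma_0$, and let $t\geq0$. Then $X(\Gamma_0,t)$ belongs to one of these classes near $X(x_0,t)$ if and only if $\Gamma_0$ belongs to that class near $x_0$.

In the Gevrey case, let $\z_0$ parametrize $\Gamma_0$ as a graph near $x_0$, and let $\z(\alpha,t)=X(\z_0(\alpha),t)$. Then, on an interval of $\alpha$ independent of time,
\begin{equation}\label{eq:gev}
|\partial_\alpha^j\z(\alpha,t)|\le\big(Be^{CMt}\big)^j(j!)^q\qquad(j\ge1,\ t\ge0),
\end{equation}
where $C$ is absolute and $B$ depends on the data.
\end{theorem}

Thus an analytic patch stays analytic, and the radius of analyticity of $\z(\cdot,t)$ is at least $B^{-1}e^{-CMt}$. The integer classes are included, whereas vortex patches are ill-posed in $C^2$ \cite{KL}.

The proof treats the flow map as the solution of a holomorphic ODE, as has been done for the Euler equations \cite{MB,Serfati}; compare the time analyticity in \cite{MS}. It then uses the invariance of that ODE under relabeling of particles. This is the parameter trick of Angenent \cite{Angenent}, in the localized form of \cite{EPS}. No singular integral appears.

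We turn to growth rates. Let $n$ be the outer normal of a patch, $\kappa$ its curvature, and $\partial_s$ the arc length derivative. Define
\[
\K(t)=\sup_{x\ne y\in\partial P(t)}\frac{2|n(x)\cdot(y-x)|}{|x-y|^2}.
\]
Then $1/\K$ is the reach of $\partial P$ in the sense of \cite{Federer}. At each boundary point, the two tangent open discs of radius $1/\K$ lie one inside and one outside $P$. Hence $\K$ controls both $|\kappa|$ and the approach of distant arcs.

\begin{theorem}\label{thm:up}
Let $P_0$ be a bounded domain with $C^{1+1}$ boundary, and $\Lambda=\sqrt{|P_0|/32\pi}$. There is an absolute constant $C$ such that
\[
\K(t)\le C\,\K(0)\,e^{3\Lambda t}.
\]
If $\partial P_0\in C^k$ with $k\ge2$, then
\[
\|\partial_s^k\z(t)\|_{L^\infty}\le C_k\,e^{3(k-1)\Lambda t}.
\]
Here $C_k$ depends only on $k$ and on upper bounds for $|P_0|$, $\K(0)$ and $\|\partial_s^j\z(0)\|_{L^\infty}$, $2\le j\le k$.
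\end{theorem}

For the lower bound, let $D$ be the unit disc and use polar coordinates $x=r(\sin\phi,\cos\phi)$. On $\R^2$ the disc rises without changing shape, as we verify in Section \ref{sec:disc}. This corrects a remark in \cite{Grayer}, and does not affect the simulation there, which is on the torus. The rising disc is the planar Hadamard--Rybczynski solution; see \cite{Mecherbet} for $\R^3$. Its lowest point is a hyperbolic stagnation point with strain $1/8$.

The formation of tails and dimples behind a drop is familiar from formal and numerical work in $\R^3$ \cite{KHA,KohLeal}, and \cite{BM} studies the instability of the sphere. The next theorem follows this mechanism far into the nonlinear regime.

\begin{theorem}\label{thm:low}
There is a constant $N$ with the following property. For every $m\ge1$ and every sufficiently small $\eps>0$, there is $\lambda\in[-1,1]$ such that the analytic patch $P_0=\{r<1+\eta_0(\phi)\}$ with
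\begin{equation}\label{eq:data}
\eta_0(\phi)=\eps\,\big(\lambda+2N^2(1+\cos\phi)\big)\,e^{-N^2(1+\cos\phi)}
\end{equation}
satisfies
\[
\kappa(t)\le1-\eps\,e^{3t/8}\qquad\text{for }0\le t\le m\log(1/\eps).
\]
Here $\kappa(t)$ is the curvature at the lower of the two points where $\partial P(t)$ meets the vertical axis. During this time, $P(t)$ differs from a translate of $D$ by a set of area at most $\eps^{9/10}$.
\end{theorem}

So a perturbation of size $\eps$ produces curvature larger than any prescribed power of $1/\eps$. Together with Theorem \ref{thm:up}, this gives:

\begin{cor}\label{cor:rate}
Fix $\rho>0$ and $0<\delta<1/2$. Let $\mathcal U$ be the set of patches $\{r<1+\eta(\phi)\}$ such that $\eta$ is holomorphic and $|\eta|<\delta$ in $|\mathrm{Im}\,\phi|<\rho$. For $k\ge2$, put $S_k(t)=\sup_{P_0\in\mathcal U}\|\partial_s^k\z(t)\|_{L^\infty}$. Then
\[
\frac{3(k-1)}8\le\liminf_{t\to\infty}\frac{\log S_k(t)}t\le\limsup_{t\to\infty}\frac{\log S_k(t)}t\le\sqrt2\,(1+\delta)\,\frac{3(k-1)}8 .
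\]
\end{cor}

\section{Proof of Lemmas \ref{lem:hol} and \ref{lem:strain}}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:hol}]
Since $|\xi(x)-\xi(y)|\le|x-y|/4$, the point $x-y+\xi(x)-\xi(y)$ lies in the cone, and its modulus is comparable to $|x-y|$. By \eqref{eq:HL}, the matrix
\[
I(x)=\int_{\R^2}\nabla G\big(x-y+\xi(x)-\xi(y)\big)\varrho(y)\,dy
\]
satisfies $|I(x)|\le C\|\varrho\|_*$. For $\varrho\in C_c$ it is continuous in $x$, by dominated convergence after the substitution $y=x-z$. By density it is continuous for all $\varrho\in L^{2,1}$.

Apply the fundamental theorem of calculus along segments, and then Fubini's theorem. This shows that the integral defining $U$ converges absolutely and that $\nabla U=I\,(\mathrm{Id}+\nabla\xi)$. The first bound follows.

For each $x$, the matrix $\nabla U(x)$ is holomorphic along complex lines in $\xi$. These evaluations determine the norm of $E$, and $U$ is bounded, so $U$ is holomorphic with values in $E$. The second bound is the Schwarz lemma.
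\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:strain}]
We have $u=U(0,\theta)$, so $u\in C^1$ and $\nabla u=\nabla G*\theta$, which is trace-free. For $z=r(\cos\varphi,\sin\varphi)$ and $e=(\cos\beta,\sin\beta)$, direct differentiation gives
\[
F(z):=e\cdot\nabla G(z)\,e=\frac{z_2}{4\pi|z|^2}\Big(1-\frac{2(e\cdot z)^2}{|z|^2}\Big)=-\frac{\sin\varphi\,\cos2(\varphi-\beta)}{4\pi r}.
\]
The function $F$ is odd, and $\int_0^{2\pi}\sin^2\varphi\,\cos^22(\varphi-\beta)\,d\varphi=\pi/2$ for every $\beta$. Hence each of the sets $\{\pm F>y\}$ has area $1/(128\pi y^2)$. That is, $(F^\pm)^*(s)=1/(8\sqrt{2\pi s})$. Now
\[
F*\theta\le F^+*\theta^++F^-*\theta^-\le\Lambda(\theta)
\]
by the rearrangement inequality. The same holds for $-F$.
\end{proof}

\section{Proof of Theorem \ref{thm:well}}\label{sec:well}

Let $\mathcal O\subset E$ be the open set of maps $Z=X+\xi\circ X$, where $X\in E$ is a real area-preserving diffeomorphism and $\|\xi\|_E<1/4$. For $Z\in\mathcal O$ and $w\in L^{2,1}$, define
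\[
\mathcal F(Z,w)(a)=\int_{\R^2}\big[G(Z(a)-Z(b))-G(-Z(b))\big]w(b)\,db .
\]
A change of variables gives $\mathcal F(Z,w)=U(\xi,w\circ X^{-1})\circ X$, and $\|w\circ X^{-1}\|_*=\|w\|_*$. By Lemma \ref{lem:hol}, the map $\mathcal F:\mathcal O\times L^{2,1}\to E$ is holomorphic.

\begin{proof}[Proof of Theorem \ref{thm:well}]
On the ball $\|Z-\id\|_E\le1/8$, the field $\mathcal F(\cdot,\theta_0)$ is bounded by $CM$. By Cauchy's estimate it is also Lipschitz there, with constant $CM$. So the problem
\begin{equation}\label{eq:ode}
\partial_tX=\mathcal F(X,\theta_0),\qquad X(\cdot,0)=\id
\end{equation}
has a real solution in this ball for a time $c/M$. Each $X(\cdot,t)$ is a diffeomorphism, and $\partial_tX=u\circ X$, where $u$ is the velocity \eqref{eq:u} of the density $(\theta_0/\det\nabla X)\circ X^{-1}$. Since $\div u=0$, we have $\det\nabla X=1$.

Therefore $\theta=\theta_0\circ X^{-1}$ is a weak solution, equimeasurable with $\theta_0$. The time step depends only on $M$, so the construction can be repeated indefinitely. Lemma \ref{lem:strain} gives $|\partial_t\log|X(a,t)-X(b,t)||\le\Lambda$, which is \eqref{eq:bilip}.

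Now take any weak solution. Its velocity is $C^1$ and Lipschitz in space, locally uniformly in time. By uniqueness for the linear transport equation, $\theta=\theta_0\circ X^{-1}$, where $X$ is the flow of $u$. This flow is a locally Lipschitz curve in $\mathcal O$, and it satisfies \eqref{eq:ode}. Since $\mathcal F$ is locally Lipschitz, $X$ is unique.
\end{proof}

We shall also need complex perturbations of the solution. For $p=(Y,w)\in E\times L^{2,1}$, write $|p|=\|Y\|_E+\|w\|_*/M$.

\begin{prop}\label{prop:stab}
There are absolute constants $0<c<1$ and $C$ such that, if $|p|<\rho(t):=ce^{-CMt}$, the problem
\begin{equation}\label{eq:odep}
\partial_tZ=\mathcal F(Z,\theta_0+w),\qquad Z(0)=\id+Y
\end{equation}
has a solution in $\mathcal O$ on $[0,t]$. The map $\Phi_t(p)=Z(t)$ is holomorphic on this ball, and $\|\Phi_t(p)\|_E\le2e^{\Lambda t}$.
\end{prop}

\begin{proof}
Write $Z=X+\xi\circ X$, with $X$ the flow of $\theta_0$. Put
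\[
W=U\big(\xi,(\theta_0+w)\circ X^{-1}\big)-U(0,\theta).
\]
Then $\partial_t(\xi\circ X)=W\circ X$. Taking the gradient and using $\partial_t\nabla X=(\nabla u\circ X)\nabla X$, we obtain
\[
\partial_t(\nabla\xi\circ X)=(\nabla W-\nabla\xi\,\nabla u)\circ X .
\]
As long as $\|\xi\|_E<1/4$, Lemma \ref{lem:hol} bounds the right side by $C(M\|\xi\|_E+\|w\|_*)$. Gr\"onwall's inequality then gives $\|\xi(t')\|_E\le e^{CMt'}|p|\le1/8$ for $t'\le t$. So the solution extends to $[0,t]$ and obeys the stated bound. Solutions of a holomorphic ODE depend holomorphically on data and parameters.
\end{proof}

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

Translating the data changes the solution only by translations, so we may assume $x_0\ne0$. Choose orthonormal coordinates in which $\Gamma_0$ is the graph $\z_0(\alpha)=(\alpha,h(\alpha))$ near $x_0$. Let $Q\not\ni0$ be a neighborhood of $x_0$ in which $\theta_0$ depends only on the sign of $a_2-h(a_1)$. Take $\chi\in C_c^\infty(Q)$ equal to $1$ near $x_0$, and define
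\[
\Theta_s(a)=\Big(a_1+s\chi(a),\ a_2+h\big(a_1+s\chi(a)\big)-h(a_1)\Big).
\]
For small real $s$, this is a $C^1$ diffeomorphism that equals the identity outside the support of $\chi$. It preserves $a_2-h(a_1)$, so $\theta_0\circ\Theta_s=\theta_0$. Its Jacobian is $J_s=1+s(\partial_1\chi+h'(a_1)\,\partial_2\chi)$.

The substitution $b\mapsto\Theta_s(b)$ in \eqref{eq:ode} shows that $X(\cdot,t)\circ\Theta_s$ solves \eqref{eq:odep} with
\[
p(s)=\big(\Theta_s-\id,\ \theta_0(J_s-1)\big).
\]
For fixed $t$ and small $s$, it follows that $X(\cdot,t)\circ\Theta_s=\Phi_t(p(s))$. Moreover $\Theta_s(\z_0(\alpha))=\z_0(\alpha+s)$ whenever $\z_0(\alpha)$ is near $x_0$. Differentiating in $\alpha$ gives
\begin{equation}\label{eq:trick}
\partial_\alpha\z(\alpha+s,t)=\nabla\big[\Phi_t(p(s))\big](\z_0(\alpha))\,\z_0'(\alpha).
\end{equation}
The right side is a bounded linear function of $\Phi_t(p(s))$. Thus the regularity of the curve is reduced to that of $s\mapsto p(s)$.

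The matrix $\nabla\Theta_s$ is a polynomial in $s$ and $h'(a_1+s\chi(a))$, with coefficients that are bounded continuous functions of $a$. So if $h\in C^{k+\mu}$, then $p$ is a $C^{k-1+\mu}$ curve in $E\times L^{2,1}$ with $p(0)=0$. Since $\Phi_t$ is holomorphic, \eqref{eq:trick} gives $\z(\cdot,t)\in C^{k+\mu}$. This also covers $C^\infty$.

If $h\in G^q$, the same formula for $\nabla\Theta_s$ gives $|p^{(i)}(0)|\le B_1^i(i!)^q$ for all $i\ge1$. Fix $j\ge1$, and let $p_j$ be the Taylor polynomial of $p$ of degree $j$. Consider complex $s$ with
\[
|s|\le r_j:=\frac{\rho(t)}{4B_1}\,(j!)^{-(q-1)/j}.
\]
Since $(i!)^{1/i}$ increases with $i$, we have $|p_j(s)|\le\sum_{i\ge1}(\rho(t)/4)^i<\rho(t)$. The functions $\Phi_t\circ p$ and $\Phi_t\circ p_j$ have the same $j$-th derivative at $0$. Cauchy's estimate therefore yields
\[
\|(\Phi_t\circ p)^{(j)}(0)\|_E\le2e^{\Lambda t}\,j!\,r_j^{-j}=2e^{\Lambda t}\Big(\frac{4B_1}{\rho(t)}\Big)^j(j!)^q .
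\]
With \eqref{eq:trick} and $\Lambda\le CM$, this proves \eqref{eq:gev}. By \eqref{eq:bilip}, $\partial_\alpha\z$ does not vanish, so $X(\Gamma_0,t)$ is an arc of the same class as $\Gamma_0$.

For the converse, note that $X(\Gamma_0,t)$ is an interface of $-\theta(t)$. The function $t'\mapsto-\theta(t-t')$ solves \eqref{eq:Bs}, and its flow at time $t$ is $X(\cdot,t)^{-1}$. Apply the direct statement to this solution. \qed

\medskip
We record two by-products. The norms of $\z(\cdot,t)$ obtained above are bounded on bounded time intervals. Also, the argument applies to $\partial_t\Phi_t=\mathcal F(\Phi_t,\theta_0+w)$. Hence, if $h\in C^k$, the derivatives $\partial_\alpha^j\z$ with $j\le k$ are $C^1$ in time.

\section{Proof of Theorem \ref{thm:up}}\label{sec:up}

Let $L=|P_0|^{1/2}$, so that $L/\Lambda$ is an absolute constant. Since $P$ contains a disc of radius $1/\K$, we have $L\K\ge\sqrt\pi$. The following lemma is the geometric estimate of Bertozzi and Constantin \cite{BC}, used for this system in \cite{Grayer}. We restate it in terms of $\K$.

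\begin{lemma}\label{lem:BC}
The velocity of a $C^{1+1}$ patch satisfies $\|\nabla\nabla u\|_{L^\infty}\le C(1+\log(L\K))$.
\end{lemma}

\begin{proof}
The kernel $\nabla\nabla G$ is even, homogeneous of degree $-2$, and has mean zero on circles. By Calder\'on--Zygmund theory, $\nabla u\in W^{1,p}_{\rm loc}$, and $\nabla\nabla u(x)$ equals $\mathrm{pv}\int_P\nabla\nabla G(x-y)\,dy$ plus a constant tensor times $\one_P(x)$.

Let $r=1/\K$ and $d=\mathrm{dist}(x,\partial P)>0$. The region $|x-y|>r$ contributes at most $C(1+\log(L/r))$. The region $|x-y|<\min(d,r)$ contributes nothing.

It remains to treat the circles $|y-x|=\rho$ with $d<\rho<r$. Let $n$ be the normal at a boundary point nearest to $x$. The two tangent discs at that point show that, on such a circle, $P$ agrees with the half-plane $\{n\cdot(y-x)<0\}$ except where $|n\cdot(y-x)|\le d+2\rho^2/r$. The exceptional set has angular measure at most $C(d/\rho+\rho/r)$. The kernel has mean zero on every half-circle. So these circles contribute at most $C\int_d^r(d/\rho+\rho/r)\,d\rho/\rho\le C$.
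\end{proof}

Parametrize $\partial P(t)$ by $\z(\alpha,t)=X(\z_0(\alpha),t)$. Write $A=\nabla u\circ\z$, $g=|\partial_\alpha\z|$, and $a\times b=a_1b_2-a_2b_1$.

\begin{proof}[Proof of the bound on $\K$]
By Theorem \ref{thm:reg} and \eqref{eq:bilip}, $\K$ is bounded on bounded time intervals. Fix $\alpha\ne\beta$, and put
\[
\ell=\z(\beta)-\z(\alpha),\qquad H=\partial_\alpha\z(\alpha)\times\ell,\qquad Q=g(\alpha)|\ell|^2 .
\]
Then $\K$ is the supremum of $2|H|/Q$. We have $\partial_t\partial_\alpha\z=A\,\partial_\alpha\z$ and $\partial_t\ell=A(\alpha)\ell+R$, where $|R|\le\frac12\|\nabla\nabla u\|_{L^\infty}|\ell|^2$. Because $A$ is trace-free, $\partial_tH=\partial_\alpha\z\times R$. By Lemma \ref{lem:strain}, $|\partial_t\log Q|\le3\Lambda$. Hence
\[
\K(t)\le e^{3\Lambda t}\K(0)+\int_0^te^{3\Lambda(t-t')}\|\nabla\nabla u(t')\|_{L^\infty}\,dt' .
\]
Let $y(t)=\sup_{t'\le t}e^{-3\Lambda t'}L\K(t')$. Lemma \ref{lem:BC} gives $y(t)\le y(0)+C(1+\log y(t))$ with $C$ absolute. Since $y(0)\ge\sqrt\pi$, we conclude that $y(t)\le Cy(0)$.
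\end{proof}

In particular,
\begin{equation}\label{eq:DDu}
\|\nabla\nabla u(t)\|_{L^\infty}\le C\big(1+\log(L\K(0))+\Lambda t\big).
\end{equation}
For the rest of this section, constants may depend on the quantities listed in Theorem \ref{thm:up}. Let $\kappa_j=\partial_s^j\kappa$. Let $\delta=\delta(t)=c\,e^{-3\Lambda t}/\K(0)$, with $c$ so small that $\delta\K(t)$ stays below a small absolute constant.

\begin{lemma}\label{lem:static}
Let $1\le m\le k-1$, and suppose that $|\kappa_i|\le C\delta^{-i-1}$ for $i\le m-2$. Then
\[
|\partial_s^mA|\le C(1+t)\big(\delta^{1-m}+\delta\|\kappa_{m-1}\|_{L^\infty}\big).
\]
\end{lemma}

\begin{proof}
Use orthonormal coordinates centered at a boundary point, with the first axis tangent to $\partial P$. In the square $|y_1|,|y_2|<4\delta$ we have $P=\{y_2>h(y_1)\}$, where
\[
|h'|\le\tfrac1{10},\qquad|h^{(i)}|\le C\delta^{1-i}\quad(1\le i\le m),\qquad|h^{(m+1)}|\le C\big(\delta^{-m}+\|\kappa_{m-1}\|_{L^\infty}\big).
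\]
Let $\chi$ be a standard cutoff, equal to $1$ on $B(0,\delta)$ and supported in $B(0,2\delta)$. Split $\nabla u=\nabla G*(\chi\one_P)+\nabla G*((1-\chi)\one_P)$.

For $i\ge1$, the $i$-th derivatives of the second term at the origin are bounded by
\[
C\int_{P\setminus B(0,\delta)}|y|^{-1-i}\,dy\le C(1+t)\delta^{1-i}.
\]
By the chain rule, its $m$-th derivative along the graph is at most $C(1+t)\delta^{1-m}$.

At the point $(x_1,h(x_1))$, the first term equals
\[
\int_{y_2>0}\nabla G\big(-y_1,\ h(x_1)-h(x_1+y_1)-y_2\big)\,\chi\big(x_1+y_1,\ h(x_1+y_1)+y_2\big)\,dy .
\]
The argument of $\nabla G$ has modulus comparable to $|y|$. Its $i$-th derivative in $x_1$ is at most $|y|\,\|h^{(i+1)}\|_{L^\infty}$. So the $m$-th derivative of the integrand at $x_1=0$ is bounded by $C|y|^{-1}(\delta^{-m}+\|\kappa_{m-1}\|_{L^\infty})$, and it is supported in $|y|\le C\delta$. Integration gives the claimed bound for $\partial_{x_1}^mA$.

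The same argument gives $|\partial_{x_1}^iA|\le C(1+t)\delta^{1-i}$ for $1\le i<m$. Since $\partial_s=(1+h'^2)^{-1/2}\partial_{x_1}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the higher bounds]
Let $\tau=\partial_s\z$ and $\sigma=\tau\cdot A\tau$, so that $\partial_tg=\sigma g$ and $|\sigma|\le\Lambda$. Differentiating $g^3\kappa=\partial_\alpha\z\times\partial_\alpha^2\z$ at fixed $\alpha$ gives
\begin{equation}\label{eq:kappa}
\partial_t\kappa=-3\sigma\kappa+f,\qquad f=\tau\times(\partial_sA)\tau .
\end{equation}
Since $\partial_t\partial_s=\partial_s\partial_t-\sigma\partial_s$, there are constants $c_{ij}$ such that
\[
\partial_t\kappa_j=-(j+3)\sigma\kappa_j+\sum_{i=1}^jc_{ij}\,(\partial_s^i\sigma)\,\kappa_{j-i}+\partial_s^jf .
\]
We prove by induction that $|\kappa_j|\le C\delta^{-j-1}$ for $j\le k-2$. The case $j=0$ is the bound on $\K$.

Let $j\ge1$, and assume the claim for all lower orders. For $i\le j$, the induction hypothesis and Lemma \ref{lem:static} give $|\partial_s^i\tau|+|\partial_s^iA|\le C\delta^{-i}$, and therefore $|\partial_s^i\sigma|\le C\delta^{-i}$. The only term not covered by these bounds is $\tau\times(\partial_s^{j+1}A)\tau$, which Lemma \ref{lem:static} controls with $m=j+1$. Thus
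\[
|\partial_t\kappa_j|\le\big((j+3)\Lambda+C(1+t)\delta\big)\|\kappa_j\|_{L^\infty}+C\delta^{-j-1}.
\]
The function $(1+t)\delta(t)$ is integrable, and $\delta^{-j-1}$ grows at the rate $3(j+1)\Lambda>(j+3)\Lambda$. Gr\"onwall's inequality closes the induction.

Finally, by the Frenet equations, $|\partial_s^k\z|$ is bounded by a sum of products $|\kappa_{i_1}\cdots\kappa_{i_l}|$ with $\sum(i_\nu+1)=k-1$. Each such product is at most $C\delta^{1-k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

The proof has three steps. We show that the patch stays close to the disc in area for a time much longer than $\log(1/\eps)$. We then choose $\lambda$ so that one boundary particle stays at the rear stagnation point. Finally, we integrate \eqref{eq:kappa} along that particle.

\subsection{The rising disc}\label{sec:disc}

In this section we rescale time so that $K$ and $G$ are multiplied by $8$. The claim becomes $\kappa(t)\le1-\eps e^{3t}$. We also pass to the frame in which $\int_Du\,dx=0$. It is obtained by the translation $c(t)$ that solves $\dot c=\pi^{-1}\int_Du(x+c,t)\,dx$ with $c(0)=0$. In this frame,
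\[
u(x)=\int_{\R^2}\big[G(x-y)-\bar G(y)\big]\theta(y)\,dy,\qquad\bar G(y)=\frac1\pi\int_DG(x-y)\,dx .
\]

The streamfunction of $\one_D$ is $x_1$ times a radial function, and its Laplacian in $D$ is $-4x_1$. With our normalization it equals $x_1(1-r^2)/2$ in $D$. So the velocity of the disc is
\begin{equation}\label{eq:u0}
u^0=\Big(x_1x_2,\ \frac{1-3x_1^2-x_2^2}2\Big)\quad\text{in }\overline D .
\end{equation}
Let $e_r=(\sin\phi,\cos\phi)$ and $e_\phi=\partial_\phi e_r$. On $\partial D$ we have $u^0=\sin\phi\,e_\phi$, so the disc is stationary in this frame. The matrix $A^0=\nabla u^0|_{\partial D}$ satisfies
\begin{equation}\label{eq:A0}
e_r\cdot A^0e_r=-\cos\phi,\qquad e_r\cdot A^0e_\phi=-\sin\phi,\qquad e_\phi\cdot A^0e_\phi=\cos\phi .
\end{equation}
By Lemma \ref{lem:BC}, $\nabla u^0$ is Lipschitz on $\R^2$.

For a general patch, write $\vartheta=\one_P-\one_D$, $v=u-u^0$ and $d(t)=\|\vartheta(t)\|_{L^1}$. For $d\le1$ and $R\ge1$, H\"older's inequality and \eqref{eq:HL} give
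\begin{equation}\label{eq:vd}
\|v\|_{L^\infty(B(0,R))}\le C_R\,d^{9/10},\qquad\|\nabla v\|_{L^\infty}\le Cd^{1/2}.
\end{equation}

\subsection{Subexponential growth in area}

\begin{prop}\label{prop:quasi}
For every $\gamma>0$ there are $C_\gamma\geq 1$ and $\delta_\gamma>0$ such that every bounded patch satisfies $d(t)\le C_\gamma e^{\gamma t}d(0)$, as long as the right side is at most $\delta_\gamma$.
\end{prop}

\begin{proof}
Let $V=u\cdot e_r=v\cdot e_r$ on $\partial D$. Then $V=\int k(y)\vartheta(y)\,dy$, where
\[
k(y)=\big(G(\cdot-y)-\bar G(y)\big)\cdot e_r .
\]
The map $k:\R^2\to L^2(\partial D)$ is continuous and vanishes at infinity, so $\|V\|_{L^2}\le Cd$. We have $d=\pi+|P|-2|P\cap D|$, and $|P\cap D|$ changes only through the flux across $\partial D$. Hence
\begin{equation}\label{eq:flux}
d(t)\le d(0)+2\int_0^t\|V\|_{L^1}\,dt',\qquad\text{and so}\qquad d(t)\le e^{Ct}d(0).
\end{equation}
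We claim that, with $C$ absolute and for each fixed $T$,
\begin{equation}\label{eq:poly}
\limsup_{d(0)\to0}\frac{d(T)}{d(0)}\le C(1+T)^3 .
\end{equation}
This suffices. Indeed, choose $T$ with $2C(1+T)^3\le e^{\gamma T}$. Then $d(T)\le e^{\gamma T}d(0)$ whenever $d(0)$ is small. Iterate this bound, and use \eqref{eq:flux} between multiples of $T$.

\emph{The limit equation.} Take a sequence of patches with $d_l=d_l(0)\to0$. By \eqref{eq:flux}, along a subsequence, $\vartheta_l(0)/d_l$ converges vaguely to a measure $\omega_0$ of total variation at most $1$, and $V_l/d_l$ converges weak-$*$ in $L^\infty(0,T;L^2)$ to some $V_\infty$. Each $\vartheta_l$ solves
\[
\partial_t\vartheta_l+\div(u^0\vartheta_l)=V_l\,\delta_{\partial D}-\div(v_l\vartheta_l).
\]
Test this against $C^1_c$ functions transported by the flow $X^0$ of $u^0$. By \eqref{eq:vd}, the last term contributes $o(d_l)$. So, for every $t\le T$, the measures $\vartheta_l(t)/d_l$ converge vaguely to
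\[
X^0(t)_\#\omega_0+\eta(t)\,\delta_{\partial D},
\]
where $\eta\in L^\infty(0,T;L^2)$ solves
\[
\partial_t\eta+\partial_\phi(\sin\phi\;\eta)=V_\infty,\qquad\eta(0)=0 .
\]
The function $k$ is a uniform limit of finite sums of tensors in $C_c(\R^2)\otimes L^2(\partial D)$. Hence $V_l(t)/d_l$ converges strongly in $L^2$ for each $t$. Its limit is
\[
V_\infty=\mathcal T\eta+\beta,\qquad\mathcal T\eta=\int_{\partial D}k\,\eta,\qquad\|\beta(t)\|_{L^2}\le\sup_y\|k(y)\|_{L^2}.
\]

\emph{Fourier modes.} The modes $0$ and $\pm1$ of $k(y)$ vanish, by incompressibility and the choice of frame. Up to these modes, $\mathcal T\eta=\partial_\phi\psi$, where
\[
\psi(\phi)=-\frac2\pi\int_0^{2\pi}(\sin\phi-\sin\phi')\log\Big|2\sin\frac{\phi-\phi'}2\Big|\,\eta(\phi')\,d\phi' .
\]
Convolution with $-\pi^{-1}\log|2\sin(\phi/2)|$ multiplies the mode $e^{in\phi}$ by $1/|n|$ for $n\ne0$. So, for $n\ge2$,
\[
(\mathcal T\eta)_n=n\Big[\Big(\frac1{n-1}-\frac1n\Big)\eta_{n-1}-\Big(\frac1{n+1}-\frac1n\Big)\eta_{n+1}\Big]=\frac{\eta_{n-1}}{n-1}+\frac{\eta_{n+1}}{n+1}.
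\]
Therefore the mean of $\eta$ stays zero, $\dot\eta_1=\eta_2/2$, and for $n\ge2$,
\[
\dot\eta_n=-a_n\eta_{n-1}+b_n\eta_{n+1}+\beta_n,\qquad a_n=\frac n2-\frac1{n-1},\quad b_n=\frac n2+\frac1{n+1}.
\]
Note that $a_2=0$, and $a_n>0$ for $n\ge3$. Define weights by $w_2=1$ and $w_{n+1}a_{n+1}=w_nb_n$. Then
\[
\frac{(n+1)w_{n+1}}{n\,w_n}=\frac{n^2+n+2}{n^2+n-2}.
\]
The product of these ratios converges, so $w_n$ is comparable to $1/n$. By the choice of weights, the following sum telescopes:
\[
\frac12\frac d{dt}\sum_{n=2}^Jw_n|\eta_n|^2=w_Jb_J\,\mathrm{Re}\,(\eta_{J+1}\bar\eta_J)+\sum_{n=2}^Jw_n\,\mathrm{Re}\,(\beta_n\bar\eta_n).
\]
The first term on the right tends boundedly to zero as $J\to\infty$, because $w_Jb_J$ is bounded and $\eta\in L^\infty(0,T;L^2)$. It follows that $\sum_{n\ge2}|\eta_n|^2/n\le Ct^2$, and then $|\eta_1|\le Ct^2$.

Since $\eta$ is real, we obtain $\|V_\infty(t)\|_{L^2}\le C(1+t)^2$ with $C$ absolute. Divide the first inequality in \eqref{eq:flux} by $d_l$ and pass to the limit by dominated convergence. This gives \eqref{eq:poly}.
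\end{proof}

\subsection{Nearly circular boundaries}

Suppose now that $P(t)=\{r<1+\eta(\phi,t)\}$ is smooth and symmetric about the vertical axis. Write $z(\phi)=(1+\eta)e_r$, $A=\nabla u\circ z$ and $\|\eta\|=\|\eta\|_{C^{1+1/4}}$. Let $[\,\cdot\,]$ be the H\"older seminorm of order $1/4$.

We orient $\partial P$ counterclockwise. At the rear point $z(\pi)$ we then have $\tau=e_1$, $\sigma=\partial_1u_1$ and $f=\partial_s(\partial_1u_2)$. For the disc, \eqref{eq:u0} gives $\sigma=-1$ and $f=-3$ there.

\begin{lemma}\label{lem:graph}
There are absolute constants $\delta_0$ and $C$ such that, while $\|\eta\|\le\delta_0$,
\begin{gather}
|v\circ z|\le C\,d^{3/4}\|\eta\|^{1/4},\label{eq:g1}\\
|f-3\sigma|\le C\|\eta\|\quad\text{at }z(\pi),\label{eq:g2}\\
\|\eta(t)\|\le Ce^{12t/5}\Big(\|\eta(0)\|+\int_0^te^{-12t'/5}d(t')\,dt'\Big)+Cd(t).\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
Note that $d$ is comparable to $\|\eta\|_{L^1}$. Points near $\partial D$ with angles $\phi$ and $\phi'$ are at distance at least $c|\phi-\phi'|$. Hence
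\[
|v(z(\phi))|\le C\int\big(1+\big|\log|\phi-\phi'|\big|\big)|\eta(\phi')|\,d\phi'\le C\|\eta\|_{L^{4/3}} .
\]
This gives \eqref{eq:g1}, and also $|u\circ z-u^0\circ e_r|\le C\|\eta\|_{L^\infty}$.

Let $\nu=(1+\eta)e_r-\eta'e_\phi$. By the divergence theorem,
\begin{equation}\label{eq:Acont}
A(\phi)=-\int_0^{2\pi}G\big(z(\phi)-z(\phi')\big)\otimes\nu(\phi')\,d\phi' .
\end{equation}
The difference between this integrand and that of the circle is at most $C\|\eta\|_{C^1}(1+|\log|\phi-\phi'||)$. Its $\phi$-derivative is at most $C\|\eta\|_{C^1}/|\phi-\phi'|$. So $A-A^0$ is log-Lipschitz, with norm at most $C\|\eta\|_{C^1}$. Since $(u\circ z)'=Az'$, we conclude that
\begin{equation}\label{eq:AA0}
\|A-A^0\|_{C^{1/4}}+\|u\circ z-u^0\circ e_r\|_{C^1}\le C\|\eta\|_{C^1}.
\end{equation}
In particular, $|\sigma+1|\le C\|\eta\|$ at the rear point.

By symmetry $\nu_1(\pi)=0$. So the entry $\partial_1u_2$ of \eqref{eq:Acont} may be differentiated under the integral at $\phi=\pi$, giving the absolutely convergent formula
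\[
f=-\int_0^{2\pi}\partial_1G_2\big(z(\pi)-z(\phi')\big)\,\nu_1(\phi')\,d\phi' .
\]
Compare this with the circle, for which $\nu_1=\sin\phi'$. The kernel changes by at most $C\|\eta\|/|\phi'-\pi|$, and $\nu_1$ changes by at most $C\|\eta\|\,|\phi'-\pi|^{1/4}$. So $|f+3|\le C\|\eta\|$, and \eqref{eq:g2} follows.

For \eqref{eq:g3}, we use the equation of the graph,
\[
\partial_t\eta+b\,\eta'=u\cdot e_r,\qquad b=\frac{u\cdot e_\phi}{1+\eta},
\]
with $u$ evaluated at $z(\phi)$. Put $p=\eta'$, so that $z'=p\,e_r+(1+\eta)e_\phi$. Differentiation gives
\[
\partial_tp+b\,p'=(e_r\cdot Ae_r-b')\,p+(1+\eta)\,e_r\cdot Ae_\phi+u\cdot e_\phi .
\]
We have $(u\cdot e_\phi)'=e_\phi\cdot Az'-u\cdot e_r$. So \eqref{eq:A0} and \eqref{eq:AA0} give $\|b'-\cos\phi\|_{C^{1/4}}\le C\|\eta\|$, and then
\[
\partial_tp+b\,p'=-2\cos\phi\;p+R,\qquad\|R\|_{C^{1/4}}\le C\big(\|\eta\|_{C^1}+\|\eta\|^2\big).
\]
Follow two characteristics. Their distance contracts at a rate of at most $1+C\|\eta\|$. In the sense of upper Dini derivatives, we obtain
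\[
\frac d{dt}[p]\le\Big(2+\frac14+C\|\eta\|\Big)[p]+C\big(\|\eta\|_{C^1}+\|\eta\|^2\big).
\]
By interpolation, $\|\eta\|_{C^1}\le a[p]+C_a\,d$ for every $a>0$. Taking $a$ and $\delta_0$ small yields $\frac d{dt}[p]\le\frac{12}5[p]+Cd$. Since $\|\eta\|\le C([p]+d)$, this proves \eqref{eq:g3}.
\end{proof}

\subsection{The choice of the patch}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Constants $C$ are absolute. We will fix $N$ large, and then take $\eps$ small depending on $N$ and $m$. Put $T=m\log(1/\eps)$. Uniformly in $|\lambda|\le1$, the data \eqref{eq:data} satisfy
\[
d(0)\le\frac{C\eps}N,\qquad\|\eta_0\|\le C\eps N^{5/4},\qquad\eta_0(\pi)=\eps\lambda,\qquad\eta_0''(\pi)=\eps N^2(2-\lambda).
\]
By uniqueness, the solution is symmetric about the vertical axis.

\emph{Bounds for all $\lambda$.} Proposition \ref{prop:quasi} with $\gamma=1/(20m)$, together with \eqref{eq:vd}, gives
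\begin{equation}\label{eq:long}
d\le\eps^{9/10},\qquad\|v\|_{L^\infty(B(0,2))}\le\eps^{4/5},\qquad\|\nabla v\|_{L^\infty}\le C\eps^{9/20}\qquad\text{on }[0,T].
\end{equation}
The first inequality is the last assertion of the theorem.

Next apply the proposition with $\gamma=1/10$, whose constant is absolute. With \eqref{eq:g3} and a continuity argument, it shows that the boundary remains a polar graph with
\begin{equation}\label{eq:short}
d(t)\le\frac{C\eps}N\,e^{t/10},\qquad\|\eta(t)\|\le C_1\,\eps N^{5/4}e^{12t/5}\qquad\text{on }[0,t_1].
\end{equation}
Here $t_1$ is the time at which the last expression equals $\delta_0/2$. Thus $t_1=\frac5{12}\log(1/\eps)+O_N(1)<T$.

\emph{Choice of $\lambda$.} The axis is invariant under the flow. So the rear boundary point is a particle $(0,-1-\zeta(t))$, with $\zeta(0)=\eps\lambda$. By \eqref{eq:u0} and the Lipschitz continuity of $\nabla u^0$,
\begin{equation}\label{eq:zeta}
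\dot\zeta=\zeta+O(\zeta^2)-v_2(0,-1-\zeta).
\end{equation}
Let $S_\pm$ be the set of $\lambda\in[-1,1]$ for which $|\zeta|$ first reaches $\eps^{3/4}$ at a time less than $T$, with sign $\pm$. These sets are disjoint. By \eqref{eq:long} and \eqref{eq:zeta}, any such crossing is transversal.

Moreover, $\zeta$ depends continuously on $\lambda$. This follows from Proposition \ref{prop:stab}, with $\id+Y$ a diffeomorphism carrying one initial patch to a nearby one and $w=\theta_0(\det(\mathrm{Id}+\nabla Y)-1)$. Hence $S_+$ and $S_-$ are open in $[-1,1]$.

On $[0,t_1]$, the bounds \eqref{eq:g1} and \eqref{eq:short} give $|v_2|\le C\eps N^{-7/16}e^{27t/40}$ at the rear point. Until $|\zeta|$ reaches $\eps^{3/4}$, we may therefore integrate \eqref{eq:zeta} to get
\[
\zeta(t)=\eps e^t\big(\lambda+O(N^{-7/16})+o(1)\big)\qquad(t\le t_1),
\]
where $o(1)$ refers to $\eps\to0$. Since $\eps e^{t_1}$ is of order $\eps^{7/12}\gg\eps^{3/4}$, we have $\pm1\in S_\pm$ once $N$ is large. By connectedness, some $\lambda$ belongs to neither set. For this $\lambda$, we have $|\zeta|\le\eps^{3/4}$ on $[0,T]$.

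\emph{The curvature.} By symmetry, the tangent at the rear particle stays horizontal. By \eqref{eq:long}, $\sigma=-1+O(\eps^{9/20})$ there on $[0,T]$. So the stretching factor $g(t)=\exp\int_0^t\sigma$ equals $e^{-t}(1+o(1))$, uniformly on $[0,T]$. Equation \eqref{eq:kappa} can be written as
\[
g(t)^3\big(\kappa(t)-1\big)=\kappa(0)-1+\int_0^tg^3\,(f-3\sigma)\,dt' .
\]
On $[0,t_1]$ we estimate the integrand by \eqref{eq:g2} and \eqref{eq:short}. After $t_1$ we use \eqref{eq:DDu}, which gives $|f-3\sigma|\le C(1+t)$. The integral is therefore at most
\[
C\eps N^{5/4}+C(1+t_1)e^{-3t_1}=C\eps N^{5/4}+o(\eps)
\]
in absolute value, because $e^{-3t_1}=O_N(\eps^{5/4})$. On the other hand,
\[
\kappa(0)-1=\frac1{1+\eps\lambda}-\frac{\eps N^2(2-\lambda)}{(1+\eps\lambda)^2}-1\le-\eps(N^2-1)+o(\eps).
\]
Fix $N$ so large that $N^2-1-CN^{5/4}\ge3$. For small $\eps$ we get $g^3(\kappa-1)\le-2\eps$, and so $\kappa(t)\le1-\eps e^{3t}$ on $[0,T]$. Returning to the original time variable completes the proof.
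\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
By Cauchy's estimates, the constants in Theorem \ref{thm:up} are uniform on $\mathcal U$. Also $\Lambda\le\sqrt2\,(1+\delta)/8$ there. This gives the upper bound.

For the lower bound, fix $m\geq3$ and apply Theorem \ref{thm:low} with $\eps=e^{-t/m}$. For large $t$ the patch \eqref{eq:data} lies in $\mathcal U$, so $S_2(t)\ge e^{(3/8-1/m)t}-1$. Now let $m\to\infty$. For $k\ge3$, apply the Landau--Kolmogorov inequality to the unit vector $\partial_s\z$. It gives $\|\partial_s^k\z\|_{L^\infty}\ge c_k\|\partial_s^2\z\|_{L^\infty}^{k-1}$, and the claim follows from the case $k=2$.
\end{proof}

\end{document}
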